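# Convergence and Exact Gevrey Order of Taylor Series for Adomian Decomposition Method

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the Taylor series in time that the decomposition method produces for $u_t=u_{xx}+P(u)+g(x)$, where $P$ and $g$ are polynomials and $p=\deg P\ge2$. For $g=0$ we find its exact Gevrey order for every entire initial condition. The order is $n(p-1)/(n(p-1)+2)$ for a polynomial of degree $n$ and $1$ for a transcendental function, so the series diverges for all nonconstant entire data. We also show that convergence at one point forces every finite isolated singularity at which the datum is unbounded to have order exactly $2/(p-1)$. For $g=0$ and $p\ge4$ the series therefore diverges for all nonconstant meromorphic data.

**Keywords:** Adomian decomposition method; Taylor series; Gevrey order; Fisher's equation

*Mathematics Subject Classification:* 35C10, 35K58, 35A10, 35A20.

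## 1. Introduction

Adomian's decomposition method [2] represents the solution of an evolution equation as a series. Kutafina [7] gave a direct formula for the Taylor coefficients in time of the solution of $u_t=F[u]+g(x)$. Her theorem is formal. The series can be summed in her examples, which include Fisher's equation, but the theorem does not say for which initial conditions it converges.

For the linear heat equation the answer is due to Kovalevskaya [6]: the series converges exactly for entire data of growth $O(e^{C|x|^2})$. The survey [10] covers later work. For soliton equations, Domrin [3] found a criterion in terms of scattering data. For the semilinear heat equation, Łysik and Michalik [11] and Remy [13] proved that the coefficients grow at most like $C^kk!$ and gave examples of divergence. Earlier, Łysik [9] had shown that the Gevrey order is exactly $1$ for $u_t=u_{xx}+u^2$ with $u(x,0)=1/(1+x^2)$. To our knowledge, the lower bounds available for these non-integrable equations concern only special data.

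We prove lower bounds for all entire data and all polynomial reaction terms, with no sign conditions. Where the datum is large, the solution nearly follows the equation $u_t=P(u)$. We show that a convergent series could be continued almost up to the blow-up time of that equation, in all complex directions at once. A rescaling then forces an explicit divergent series to converge.

## 2. Adomian decomposition method

Consider, for complex $x$ and $t$,
$$u_t=u_{xx}+P(u)+g(x),\qquad u(x,0)=f(x).\tag{1}$$
Here $f$ is holomorphic, $P$ and $g$ are complex polynomials, and $p=\deg P\ge2$. After multiplying $u$ by a constant we may assume that $P$ is monic. A constant $g$ is absorbed into $P$. The formal solution $\hat u=\sum_k u_k(x)t^k$ is given by
$$u_0=f,\qquad (k+1)u_{k+1}=u_k''+[P(\hat u)+g]_k,\tag{2}$$
where $[\,\cdot\,]_k$ is the coefficient of $t^k$. This is the series of [7, Theorem 1]. For $g=0$ the terms $u_kt^k$ are also the classical Adomian components [7, Remark 1].

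We say that $\hat u$ is *$\sigma$-Gevrey at $x_1$* if $|u_k|\le C^{k+1}k!^{\sigma}$ near $x_1$ for some $C$. The infimum of such $\sigma\ge0$ is the *exact Gevrey order*. The series *converges at $x_1$* if it is $0$-Gevrey there. If it converges at no point, Baire's theorem shows that its radius in $t$ is zero for all $x$ outside a set of first category.

The upper bounds come from the standard Nagumo estimate (compare [11, 13]). We write $D(x_1,\ell)$ for an open disc.

**Lemma 1.** *There is $c_0\in(0,1)$, depending only on $P$, with the following property. Let $M\ge1$, and let $|f|\le M$ and $|g|\le M^p$ on $D(x_1,\ell)$. If $\rho(M^{p-1}+n\ell^{-2})\le c_0$, then*
$$\sum_{k=0}^n\rho^k\sup_{D(x_1,\ell/2)}|u_k|\le2M.$$

*Proof.* Put $\chi=1-|x-x_1|/\ell$, $\alpha_0=1$, and $\alpha_k=M^{-1}\sup\chi^{2k}|u_k|$ for $k\ge1$. By (2) and Cauchy's estimate on circles of radius $\ell\chi/(k+2)$,
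$$\alpha_{k+1}\le60(k+1)\ell^{-2}\alpha_k+CM^{p-1}\Big[\Big(\sum_i\alpha_it^i\Big)^p\Big]_k .$$
For $k<n$, the sums $S_k=\sum_{i\le k}\alpha_i(4\rho)^i$ thus satisfy
$$S_{k+1}\le1+4\rho\,(60n\ell^{-2}S_k+CM^{p-1}S_k^p).$$
If $c_0$ is small, induction gives $S_n\le2$. Finally, $\chi\ge1/2$ on $D(x_1,\ell/2)$. ∎

**Remark 1.** Taking $n=k$ shows that $\hat u$ is always $1$-Gevrey. If $g=0$ and $\deg f=n\ge1$, apply the lemma up to order $k$ with $\ell=k^{1/(n(p-1)+2)}$ and $M=C\ell^n$. It shows that $\hat u$ is $\sigma_n$-Gevrey, where
$$\sigma_n=\frac{n(p-1)}{n(p-1)+2}.$$

## 3. Main Results

**Theorem 1.** *If $\hat u$ converges at one point, then it converges at every point to which $f$ can be continued analytically.*

**Theorem 2.** *Let $f$ be entire. At every point, the exact Gevrey order of $\hat u$ is*

1. *$1$, if $f$ is transcendental;*
2. *$\sigma_n$, if $f$ is a polynomial of degree $n$ and $g$ is constant.*

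**Theorem 3.** *Let $f$ be holomorphic on a punctured neighbourhood of $x_0\in\mathbb C\cup\{\infty\}$, or on a finite connected covering of one. Suppose that $\hat u$ converges at some point there.*

1. *If $x_0$ is finite, then either $f$ is bounded near $x_0$, or $f\sim c(x-x_0)^{-2/(p-1)}$ with $c\ne0$.*
2. *If $x_0=\infty$, then $f$ grows at most polynomially. It is bounded if $g$ is constant.*

**Corollary.** *Let $g$ be constant. Suppose that $f$ is entire, or that $p\ge4$ and $f$ is meromorphic in $\mathbb C$. Then $\hat u$ converges at some point if and only if $f$ is constant.*

Indeed, $2/(p-1)$ is not an integer for $p\ge4$. So Theorems 1 and 3 exclude poles, and Theorem 2 applies.

### 3.1. Continuation in the space variable

We solve (1) with $x$ as the evolution variable, a classical device used for semilinear equations in [8]. Fix $x_1$ and put $r=|x-x_1|$. Let $Ib$ be the second primitive of $b$ in $x$ that vanishes at $x_1$ together with its derivative. Integration along rays gives, for $\lambda>0$,
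$$|b|\le B(r),\quad B(r)e^{-\lambda r}\text{ nondecreasing}\quad\Longrightarrow\quad|Ib|\le\lambda^{-2}B(r).\tag{3}$$
For series $b=\sum b_k(x)t^k$ we use norms $\|b\|=\sum_k\sup|b_k(x)|\,\omega_k(r)$. They are submultiplicative if $\omega_{i+k}\le\omega_i\omega_k$. By (1), a formal solution is determined by its Cauchy data at $x=x_1$.

For $1\le N\le\infty$ put $\mu_k=\prod_{i=1}^k\max(1,i/N)$. Then $\mu_{i+k}\ge\mu_i\mu_k$, and $\mu_k=1$ for $k\le N$. If $|u_k|\le C^{k+1}k!^\sigma$ with $0<\sigma<1$, then for all small $\rho$
$$|u_k|\le C\mu_k\rho^{-k}\quad\text{with}\quad N=(C\rho)^{-1/\sigma}.\tag{4}$$

**Lemma 2.** *There are $\vartheta,c_1\in(0,1/2)$, depending only on $P$, with the following property. Let $M\ge1$, and let $|f|\le M$ and $|g|\le M^p$ on $D(x_1,\ell)$. Let $\rho\le c_1\min(M^{1-p},\ell^2)$ and $N\ge\ell^2/\rho$. If $|u_k|\le3M\mu_k\rho^{-k}$ on $D(x_1,\rho/\ell)$ for all $k$, then*
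$$|u_k|\le3M\mu_k(6/\rho)^k\quad\text{on }D(x_1,\vartheta\ell)\text{ for all }k.$$

*Proof.* On $D(x_1,\vartheta\ell)$ use the weights $\omega_k=(\rho/2)^ke^{-kr/(\vartheta\ell)}/\mu_k$. Let $n=\lfloor c_0\ell^2/(2\rho)\rfloor$, which is large when $c_1$ is small. By Lemma 1, $\bar u=\sum_{k\le n}u_kt^k$ satisfies $\|\bar u\|\le2M$.

Let $\Pi$ be the projection onto the powers $t^k$ with $k>n$. The tail $b=\hat u-\bar u$ is the unique formal solution of
$$b=b^0+\Pi I\big(b_t-P(\bar u+b)\big),\qquad b^0=\sum_{k>n}\big(u_k(x_1)+u_k'(x_1)(x-x_1)\big)t^k .$$
Cauchy's estimate and the inequality $re^{-kr/(\vartheta\ell)}\le\ell/k$ give $\|b^0\|\le3M(1+2/c_0)2^{-n}$. By (3),
$$\|\Pi Ib_t\|\le\frac{2e\vartheta^2\ell^2}{\rho}\max\Big(\frac1{n+1},\frac1N\Big)\|b\|\le\frac{4e\vartheta^2}{c_0}\|b\|,\qquad\|\Pi Ib\|\le\Big(\frac{2\rho}{c_0\ell}\Big)^2\|b\|.$$
On the ball $\|b\|\le M$, the map $b\mapsto P(\bar u+b)$ is bounded by $CM^p$ and has Lipschitz constant $CM^{p-1}$. Also $\rho^2\ell^{-2}M^{p-1}\le c_1^2$.

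Choose first $\vartheta$ and then $c_1$ small. The right side of the equation for $b$ is then a contraction of this ball. Hence $\|\hat u\|\le3M$, and the claim follows because $2e<6$. ∎

*Proof of Theorem 1.* The set of points of convergence is open. Near a limit point of this set, $\ell$ and $M$ can be fixed. Apply Lemma 2 at a nearby point of convergence, with $N=\infty$ and $\rho$ small. This shows that the set is also closed. ∎

**Lemma 3.** *Let $\rho(r)>0$, with $\rho(r)e^{r/R}$ nonincreasing on $[0,R]$, and use the weights $\omega_k=\rho(r)^k$ on $D(x_1,R)$. Let $M\geq1$ and $\|\bar u\|\le M$, and put $E=\bar u_t-\bar u_{xx}-P(\bar u)-g$. Suppose that*
$$\gamma\ge\max\{R/\rho(R),\,C_0M^{(p-1)/2}\},\qquad 2\gamma^{-2}e^{\gamma R}\|E\|\le1,$$
*where $C_0$ is a suitable constant depending only on $P$. Then the equation in (1) has a solution $U$ with the same Cauchy data as $\bar u$ at $x=x_1$ and with $\|U-\bar u\|\le2\gamma^{-2}e^{\gamma R}\|E\|$.*

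*Proof.* We solve $b=I\big(b_t-P(\bar u+b)+P(\bar u)+E\big)$ in the norm $\|\cdot\|_\gamma$ with weights $\omega_ke^{-\gamma r}$. By (3), $I$ has norm at most $\gamma^{-2}$, and $I\partial_t$ has norm at most
$$\frac1{\rho(R)}\sup_k\frac{k}{(\gamma+k/R)^2}\le\frac{R}{4\gamma\rho(R)}\le\frac14 .$$
On the ball $\|b\|_\gamma\le2\gamma^{-2}\|E\|$ we have $\|b\|\le1$. There the nonlinear term contributes a Lipschitz constant $C\gamma^{-2}M^{p-1}\le1/4$. So the map is a contraction of this ball. ∎

The next lemma is a continuation result of the type proved by Zerner [15] and Tsuno [14].

**Lemma 4.** *A bounded holomorphic solution on one side of a smooth real hypersurface $\{\varrho=0\}\subset\mathbb C^2$ continues across every point where $\partial\varrho/\partial x\ne0$.*

*Proof.* Translate so that the point is $(x_0,0)$. For small $\epsilon$ there is $x_1$ with $|x_1-x_0|=\epsilon$ such that the bidisc of radii $c\epsilon$ about $(x_1,0)$ lies in the domain. Take
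$$\bar u=u(x_1,t)+u_x(x_1,t)(x-x_1),\quad R=2\epsilon,\quad\rho(r)=\tfrac12c\epsilon e^{-r/R},\quad\gamma=1/\epsilon .$$
Cauchy's estimates give $\|\bar u\|=O(1)$ and $\|E\|=O(1/\epsilon)$. For small $\epsilon$, Lemma 3 provides the continuation. ∎

### 3.2. The local obstruction

**Proposition.** *There is no sequence of solutions $U_j$ of the equation in (1), points $x_j\ne0$ and real numbers $\nu_j\ne0$ with the following properties. Here $x=x_je^{\xi/\nu_j}$ and $M_j=|U_j(x_j,0)|$.*

- *(a) $M_j\to\infty$, and $U_j(x,0)/U_j(x_j,0)\to e^\xi$ locally uniformly in $\xi\in\mathbb C$.*
- *(b) There are $C,c>0$ such that, for every $L$ and all large $j$, $U_j$ is holomorphic and $|U_j|\le C|M_je^\xi|$ for $|\xi|<L$, $|t|<c|M_je^\xi|^{1-p}$.*
- *(c) $e_j:=\nu_j^2|x_j|^{-2}M_j^{1-p}\to0$, and $1+\dfrac{2}{(p-1)\nu_j}\to\kappa\in(0,\infty)$.*
- *(d) $g(x)=O(e_jM_j^p)$ locally uniformly in $\xi$.*

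*Proof.* Suppose that such a sequence exists, and write $u=U_j$. We choose constants in the order $\eta_0,\beta,L,A,K$ and then take $j$ large. We work on a disc $|y|<L$, with $y$ defined below. Constants marked with $L$ may depend on $\eta_0,\beta,L$, but not on $A,K,j$.

**Step 1: new variables.** Put $a=1/(p-1)$ and $q=p/(p-1)$. For large $u$ let
$$V=\int_u^\infty\frac{du'}{P(u')}=au^{1-p}\big(1+O(1/u)\big).$$
This is the time that the ordinary differential equation needs to blow up. Conversely, $1/u$ is a holomorphic function of a branch of $V^a$. We have $P'(u)=qV^{-1}(1+O(|V|^a))$ and $1/P(u)=O(|V|^q)$, and the equation becomes
$$V_t=-1+V_{xx}-P'(u)V_x^2-g/P(u).$$

Let $\varphi(x)=V(x,0)$ and $\varepsilon=|\varphi'(x_j)^2/\varphi(x_j)|$. Define
$$\Phi=\varphi+q\varphi'^2\log\varepsilon,\quad y=\log\frac{\Phi(x)}{\Phi(x_j)},\quad w=\frac{\Phi'^2}{\Phi},\quad\tau=\frac t\Phi,\quad v=\frac V\Phi .$$
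Logarithmic corrections of this kind are familiar from formal blow-up asymptotics (see, for example, [4]).

By (a) and (c), $\varepsilon$ is comparable to $e_j$, $\Phi\to0$, and $y\to-(p-1)\xi$. Thus $y$ is a coordinate on any fixed disc for large $j$. Along a subsequence,
$$w/\varepsilon\to\omega(y)=\omega_0e^{\kappa y},\qquad|\omega_0|=1 .$$
Also $\Phi''=(w+w_y)/2$, and $v=1-qw\log\varepsilon+O_L(\varepsilon)$ at $t=0$.

We take $\partial_y$ at fixed $t$, so that $\tau_y=-\tau$, and $\partial_\tau$ at fixed $y$. Wherever $v$ and $v_y$ are bounded, the equation and (d) give
$$v_\tau=-1+wv_{yy}-qw\frac{(v+v_y)^2}{v}\big(1+O(|\Phi v|^a)\big)+O_L(\varepsilon).\tag{5}$$
Set
$$v_0=1-\tau+qw\log\frac{1-\tau}{\varepsilon},\qquad z=v-v_0,\qquad d=-\log|\tau|,$$
and let $\mathcal K(\eta,R)=\{|y|<R,\ d>\eta\}$.

By (a), (b) and Schwarz's lemma, there is $\eta_0\ge2$, *independent of $L$*, such that $|v-1|\le1/4$ on $\mathcal K(\eta_0-1,L+1)$. Cauchy's estimates and (5) give $z_\tau=O_L(\varepsilon)$ on $\mathcal K(\eta_0,L)$. Since $z=O_L(\varepsilon)$ at $t=0$,
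$$|z|\le A_L\varepsilon\quad\text{on }\mathcal K(\eta_0,L).\tag{6}$$

Now let $K\varepsilon\le\eta\le\eta_0$ and $\delta=(\varepsilon/\eta)^{1/2}\le K^{-1/2}$. Consider a point where
$$\eta/2\le d\le2\eta,\qquad|z|\le\delta\eta,\qquad|z_y|\le\delta .$$
There $|1-\tau|$ is at least a constant multiple of $\eta$, and direct differentiation of $v_0$ gives
$$v=(1-\tau)(1+O_L(\delta)),\qquad v+v_y=1+O_L(\delta),\qquad w\,v_{0,yy}=O_L(\varepsilon+\delta^4).$$
Since $v_{0,\tau}=-1-qw/(1-\tau)$, equation (5) becomes
$$z_\tau=wz_{yy}+O_L\big(\delta^2(\delta+\eta^a)\big).\tag{7}$$

For large $K$ we have $|v/(1-\tau)-1|\le1/2$ at such points, and also wherever $d\ge K\varepsilon$ and $|z|\le A\varepsilon$. On these sets $V$ is small and stays in a fixed sector. So $z$ determines $u$, and $u$ is bounded for each fixed $j$.

**Step 2: enlarging the domain.** The following lemma is the core of the proof. It combines a boundary maximum argument, in the spirit of Jack's lemma [5], with the Levi form.

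**Lemma 5.** *Let $\beta$ be small in terms of $\kappa$ and $\eta_0$, and let $K$ be large in terms of $\beta,L,A$. For $K\varepsilon\le\eta\le\eta_0$ put*
$$\Delta=\beta\eta,\qquad m=\Big\lfloor\min\big\{(\eta_0/\eta)^{1/2},(\eta/\varepsilon)^{1/4}\big\}\Big\rfloor,\qquad\ell=\frac{20}{\kappa m}.$$
*Suppose that $z$ is holomorphic on $\mathcal K(\eta,R)$ with $|z|\le A'\varepsilon$, where $R\le L$ and $A'\le A$. Then $z$ extends to $\mathcal K(\eta-\Delta,R-\ell-2\Delta)$, and there*
$$|z|\le\big(A'+C_L(\delta+\eta^a)\big)\varepsilon .$$

*Proof.* In this proof, unmarked constants depend only on $\kappa$. The choice of $m$ gives
$$\Delta m^2\le\beta\eta_0,\qquad\delta m\le K^{-1/4}.\tag{8}$$
Take $K>(A/\beta)^2$, so that $A\varepsilon<\delta\Delta$.

Fix $y_0$ with $|y_0|<R-\ell-\Delta$. Put $\theta=\arg(w\tau)$ and
$$h=\Delta\Big(\cos m\theta+\frac{10|y-y_0|^2}{\ell^2}\Big),\qquad\Omega_\gamma=\{|y-y_0|<\ell,\ d>\gamma+h\},$$
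for $\eta-3\Delta\le\gamma\le\eta+3\Delta$. These domains contain their slice $t=0$ and are star-shaped in $t$, so continuations to them are unique.

For $t\ne0$ use the coordinates $y$ and $s=\log(t/\Phi(x_j))$, so that $\tau=e^{s-y}$. The first derivatives of $h$ are $O(\Delta m)$, and the second derivatives are $O(\Delta m^2)$. The defining function of $\Omega_\gamma$ is $\varrho=\operatorname{Re}(s-y)+\gamma+h$.

Call $\gamma$ *good* if $z$ is holomorphic near $\overline{\Omega}_\gamma$ and $|z_y|<\delta$ on $\overline\Omega_\gamma$. By Cauchy's estimate, $|z_y|<\delta$ wherever $d\ge\eta+\Delta$ and $|y-y_0|\le\ell$. So $\gamma=\eta+3\Delta$ is good, and goodness is an open condition. It suffices to prove that $\gamma$ is good whenever all larger values are.

*Continuation across the boundary.* We know that $|z_y|\le\delta$ on $\Omega_\gamma$. A point of $\overline\Omega_\gamma$ with $d<\eta+\Delta$ satisfies $d\ge\eta-4\Delta$ and $|y-y_0|<\ell/\sqrt2$. Increase $\operatorname{Re}y$ with $t$ fixed. Then $\varrho$ decreases at rate at least $1/2$, and we reach $d=\eta+\Delta$ after a distance at most $5\Delta$. Therefore
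$$|z|\le6\delta\Delta\le\delta\eta\quad\text{on }\Omega_\gamma .\tag{9}$$
So $u$ is bounded on $\Omega_\gamma$. By Lemma 4, $u$ extends holomorphically to a neighbourhood of $\overline\Omega_\gamma$, and hence so does $z$.

Suppose that $W=z_y$ has modulus $\delta$ at some point $X\in\overline\Omega_\gamma$. Then $d<\eta+\Delta$ at $X$, and the maximum principle gives $\varrho(X)=0$. At $X$ the gradient of $\log|W|$ equals $\lambda$ times the gradient of $\varrho$, for some $\lambda\ge0$. In particular,
$$W_y=-\lambda W\big(1+O(\Delta m)\big).\tag{10}$$

*The tangential derivative.* Let $T=(T_1,1)$ be the complex tangent vector to $\{\varrho=0\}$ at $X$. Then $T_1=1+O(\Delta m)$. We also regard $T$ as the constant vector field $T_1\partial_y+\partial_s$.

Since $\varrho(X+\alpha T)=O(\Delta m^2|\alpha|^2)$, the domain $\Omega_\gamma$ contains the discs
$$X+(\rho,0)+\alpha T,\qquad|\alpha|\le c\,m^{-1}\sqrt{\rho/\Delta},\qquad0<\rho\le\Delta .$$
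Cauchy's estimate on these discs gives $TW=O(\delta m\sqrt{\Delta/\rho})$ at $X+(\rho,0)$. With (9), it also gives $Tz=O(\delta\Delta m)$ at $X+(\Delta,0)$. Integrating $\partial_yTz=TW$ over $0<\rho<\Delta$, we get $Tz(X)=O(\delta\Delta m)$. Thus
$$z_s=-W\big(1+O(\Delta m)\big)\quad\text{at }X.$$

*The position of $X$.* Insert this and (10) into (7), using $z_s=\tau z_\tau$, and divide by $W$. The result is
$$\lambda w\tau=1+O(\Delta m)+O_L(\delta).$$
By (8), for small $\beta$ and large $K$ this implies $\lambda>0$ and $\cos m\theta\ge9/10$ at $X$.

*The Levi form.* Locally, $\theta$ is the imaginary part of the holomorphic function $\Theta=\log w+s-y$, and $T\Theta=\kappa+o(1)+O(\Delta m)$. So the Levi form of $\varrho$ at $X$ in the direction $T$ is
$$\Delta m^2\Big(-\tfrac14|T\Theta|^2\cos m\theta+\tfrac{\kappa^2}{40}|T_1|^2\Big)<0 .$$
On the other hand, $X$ is a maximum of $\log|W|$ on $\{\varrho=0\}$. The real Hessian of $\log|W|-\lambda\varrho$ is therefore nonpositive on the tangent space. Take its trace on the complex line $\mathbb CT$. Since $\log|W|$ is pluriharmonic and $\lambda>0$, the Levi form of $\varrho$ is nonnegative. This contradiction shows that $\gamma$ is good.

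*The new bound.* Taking $\gamma=\eta-3\Delta$ and varying $y_0$, we extend $z$ to $\mathcal K(\eta-2\Delta,R-\ell-\Delta)$, with $|z_y|<\delta$ and with the bound (9). Hence $|z_{yy}|\le\delta/\Delta$ on $\mathcal K(\eta-\Delta,R-\ell-2\Delta)$. Integrate (7) radially in $\tau$, starting from $d=\eta$, over a length at most $\Delta$. This changes $z$ by at most $C_L\varepsilon(\delta+\eta^a)$. ∎

**Step 3: iteration.** Start from (6) and apply Lemma 5 with $\eta_i=(1-\beta)^i\eta_0$, for as long as $\eta_i\ge K\varepsilon$. We have
$$1/m_i\le2(\eta_i/\eta_0)^{1/2}+2(\varepsilon/\eta_i)^{1/4}.$$
So the sums $\sum(\ell_i+2\Delta_i)$ and $\sum(\delta_i+\eta_i^a)$ are dominated by geometric series. They have a bound $C_*$ independent of $L,A,K,j$.

Choose $L=4\pi/\kappa+C_*$, then $A=A_L+C_LC_*$, and then $K$. For all large $j$, the function $z$ is holomorphic and
$$|z|\le A\varepsilon\quad\text{on }\mathcal K(K\varepsilon,4\pi/\kappa).\tag{11}$$

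**Step 4: the limit equation.** Put $1-\tau=w\zeta$ and $v=wY$. By (11) and Montel's theorem, a subsequence converges to a holomorphic function
$$Y(y,\zeta)=\zeta+q\log(\omega\zeta)+O(1)\qquad\text{on }\ |y|<4\pi/\kappa,\ \ \operatorname{Re}(\omega\zeta)>K .$$
Since $\zeta_y=1/w+O(1)$ on compact sets, (5) becomes in the limit
$$-Y_\zeta=-1+Y_{\zeta\zeta}-qY_\zeta^2/Y .$$

Cauchy's estimate gives $Y_\zeta=1+O(1/\operatorname{Re}(\omega\zeta))$. So $Y(y,\cdot)$ is injective on a smaller half-plane. By Rouché's theorem, its image contains
$$S_y=\{Y:\ |\arg(\omega Y)|<\pi/3,\ |\omega Y|>K'\},$$
with $K'$ independent of $y$. Regard $Q=Y_\zeta$ as a holomorphic function of $(y,Y)$ on the connected set $\{Y\in S_y\}$. It tends to $1$ as $Y\to\infty$, and
$$Q=1+qQ^2/Y-QQ_Y.\tag{12}$$

Equation (12) has at most one solution that tends to $1$ as $Y\to-\infty$ along the real axis. Indeed, the difference $D$ of two such solutions satisfies
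$$D_Y=\Big(-\frac1{Q_1Q_2}+\frac qY\Big)D=(-1+o(1))D,$$
so it is unbounded unless it vanishes.

Choose $y_1$ with $|y_1|\le\pi/\kappa$ and $\omega(y_1)<0$. For $y$ near $y_1$, the sector $S_y$ contains the far part of the negative axis. By uniqueness, $\partial_yQ=0$ on an open set, and hence everywhere.

As $y$ moves from $y_1$ to $y_1+2\pi i/\kappa$, the sector $S_y$ makes a full turn. This continues $Q$ around infinity, and by uniqueness $Q$ returns to itself. So $Q$ is single-valued and bounded near infinity, and it has a convergent expansion $Q=\sum_{n\ge0} Q^{(n)}Y^{-n}$ with $Q^{(0)}=1$. But (12) gives
$$Q^{(n+1)}=\sum_{i+l=n}(q+l)\,Q^{(i)}Q^{(l)} .$$
All terms are positive, so $Q^{(n+1)}\ge(n+1)Q^{(n)}$ and $Q^{(n)}\ge n!$. This contradiction proves the Proposition. ∎

### 3.3. Proof of Theorem 3

Translate so that $x_0=0$ or $x_0=\infty$, and put $s=-\log|x|$ or $s=\log|x|$ respectively. Let $f$ be holomorphic for $s\ge s_0\ge0$. Let $M(s)$ be the maximum of $|f|$ on the circle $s$, over all sheets. By Theorem 1, $|u_k|\le C^{k+1}$ on each closed annulus.

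**Case 1: power growth.** Suppose that $M(s)\le e^{Gs}$ for some $G$ and arbitrarily large $s$. Then the Puiseux series of $f$ has finitely many polar terms. If $f$ is unbounded, then $f\sim cx^\nu$ with $c\ne0$ and $\nu$ rational.

First let $x_0=0$ and $0<-\nu<2/(p-1)$. The term $u_k''$ dominates in (2), so $u_k\sim b_kx^{\nu-2k}$ with
$$(k+1)b_{k+1}=(\nu-2k)(\nu-2k-1)b_k .$$
Thus $|b_k|^{1/k}\to\infty$. But the maximum principle for $x^{2k-\nu}u_k$ gives $|b_k|\le C^{k+1}$, a contradiction.

Next let $x_0=0$ and $-\nu>2/(p-1)$, or let $x_0=\infty$, $\nu>0$ and $g=0$. In both cases $|x|^{-2}=o(|x|^{\nu(p-1)})$. Induction in (2) shows that $x^{-\nu-\nu(p-1)k}u_k$ is bounded near $x_0$ for each $k$. The maximum principle then gives
$$|u_k|\le C^{k+1}|x|^{\nu+\nu(p-1)k}.$$
So the sum of $\hat u$ satisfies (a)–(d), with $\nu_j=\nu$ and any sequence $x_j\to x_0$. This contradicts the Proposition.

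**Case 2: faster growth.** Suppose that $M(s)e^{-Gs}\to\infty$ for every $G$. We select the points $x_j$ by a variant of the Wiman–Valiron argument of Macintyre [12].

Fix $H\ge1$ with $e^{\vartheta H/3}\ge12$, and put $G=8H$. For large $j$ and large $s_*$ define
$$\Lambda(s_*)=\max_{s_0\le s\le s_*}M(s)e^{-Gs}(s_*-s)^j,$$
$$B(s)=\Lambda e^{Gs}(s_*-s)^{-j},\qquad\nu(s)=\frac{B'(s)}{B(s)}=G+\frac j{s_*-s},$$
where $\Lambda=\Lambda(s_*)$. Then $M\le B$ on $[s_0,s_*)$, with equality at some point $S$. Moreover
$$|(1/\nu)'|\le1/j,\qquad s_*-s\ge j/\nu(s).\tag{13}$$

Keep $j$ fixed and let $s_*\to\infty$. Then $s_*=o(\log\Lambda)$ and $S\to\infty$. Put $h=(\log\Lambda)^{-2}$. There are arbitrarily large $s_*$ with $\Lambda(s_*+h)\le2\Lambda(s_*)$, since otherwise iteration would make $\Lambda$ infinite at a finite point. For these $s_*$ we have $(1+h/(s_*-S))^j\le2$, so $s_*-S\ge h$. Hence, uniformly for $s_0\le s\le S_+:=S+\sqrt j/\nu(S)$,
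$$B(s)=\Lambda^{1+o(1)},\qquad\nu(s)=\Lambda^{o(1)},\qquad|x|=\Lambda^{o(1)}.\tag{14}$$

Put $\hat B=e^{3H}B$ and $\rho(s)=c_1\hat B(s)^{1-p}$. We claim that
$$|u_k(x)|\le\hat B(s)\,\mu_k\,(2\rho(s))^{-k}\qquad\text{for all }k\text{ and }s_0+1\le s\le S_+ .\tag{15}$$
Here $N=\infty$, so $\mu_k=1$. For later use, we note that the proof needs only two facts: that (15) holds for $s_0+1\le s\le s_0+2$, and that $N\ge\Lambda^{p-1+c}$ for some fixed $c>0$. In the present case the first fact follows from convergence and (14).

Let $x_1$ lie on a circle $s_1$, and put $\ell=H|x_1|/\nu(s_1)$. On $D(x_1,\ell)$ we have $|s-s_1|\le2H/\nu(s_1)$. By (13), $|f|\le\hat B(s_1)$ there. By (14), $|g|\le\hat B(s_1)^p$ there, and
$$\ell^2/\rho(s_1)=\Lambda^{p-1+o(1)} .$$
In particular, the disc $D(x_1,\rho(s_1)/\ell)$ is negligibly small compared with $D(x_1,\ell)$. If (15) holds on this small disc, Lemma 2 applies with $M=\hat B(s_1)$ and $\rho=\rho(s_1)$. It gives
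$$|u_k|\le3\hat B(s_1)\,\mu_k\,(6/\rho(s_1))^k\quad\text{on the circle }\ s_2=s_1+\frac{\vartheta H}{2\nu(s_1)} .$$
By (13) and the choice of $H$, we have $B(s_2)\ge12B(s_1)$, and so $\rho(s_2)\le\rho(s_1)/12$. Thus (15) holds on the circle $s_2$. The map $s_1\mapsto s_2$ is continuous and increasing, and $s_2-s_1$ is bounded below for fixed $j$ and $s_*$. So (15) follows by induction.

For each $j$ take $s_*$ sufficiently large. Let $x_j$ be a point of the circle $S$ with $|f(x_j)|=M(S)$. Put $\nu_j=\nu(S)$ if $x_0=\infty$, and $\nu_j=-\nu(S)$ if $x_0=0$. For bounded $\xi$, (13) gives
$$|f(x_je^{\xi/\nu_j})|\le B\big(S+\operatorname{Re}\xi/\nu(S)\big)=(1+o(1))M(S)|e^\xi| .$$
Montel's theorem and the maximum principle now give (a). Property (b) follows from (15). Properties (c) and (d) follow along a subsequence from (14) and $|\nu_j|\ge8$. This contradicts the Proposition, and Theorem 3 is proved. ∎

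### 3.4. Proof of Theorem 2

Constant data are trivial, and Remark 1 gives the upper bounds. Suppose that $\hat u$ is $\sigma$-Gevrey at a point, which we take to be the origin. Assume that $0<\sigma<1$ in case 1, and that $0<\sigma<\sigma_n$ and $g=0$ in case 2.

We first construct $x_j$ and $\nu_j$ for which (a), (c) and (d) hold with $f$ in place of $U_j(\cdot,0)$. For each $j$ we also construct numbers $R\geq1$ and $N$, and a nondecreasing function $\tilde B\ge1$ on $[0,R]$, such that
$$|u_k(x)|\le\tilde B(|x|)\big(C\tilde B(|x|)^{p-1}\big)^k\quad(|x|<R,\ k\le N),\qquad N\ge jR^2\tilde B(R)^{p-1}.\tag{16}$$
On each bounded set of $\xi$, for large $j$, we shall have $|x|<R$ and $\tilde B(|x|)\le C|M_je^\xi|$. The constant $C$ is independent of $j$ and of that set.

*Transcendental data.* Use the construction of Case 2 above with $x_0=\infty$. Apply (4) with $\rho=12\rho(s_0)$, so that $N=\Lambda^{(p-1)/\sigma+o(1)}$. Lemma 2 at the origin, with a fixed large $\ell$, gives
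$$|u_k|\le C\mu_k(2\rho(s_0))^{-k}\quad\text{for }|x|\le e^{s_0+2}.$$
Since $\sigma<1$, both facts needed for (15) hold. Take $R=e^{S_+}$ and $\tilde B(r)=\hat B(\max\{\log r,s_0+1\})$. Then (16) follows from (14), (15) and the maximum principle.

*Polynomial data.* Take $x_j=r_j>0$ large, $\nu_j=n$ and $R=jr_j$. For each $r\in[r_j/j,R]$ apply Lemma 2 at the origin with
$$\ell=2r/\vartheta,\qquad M=Cr^n,\qquad\rho=c_1M^{1-p}.$$
By (4), we may use a single $N$ comparable to $(r_j/j)^{n(p-1)/\sigma}$. The inequality $\sigma<\sigma_n$ says precisely that $n(p-1)/\sigma>2+n(p-1)$. So for sufficiently large $r_j$ the lemma applies, and (16) holds with $\tilde B(r)=C\max(r,r_j/j)^n$.

*Passing to exact solutions.* Put $k_0=\lfloor N\rfloor-1$ and $\bar u=\sum_{k\le k_0}u_kt^k$. By (2), its residual is
$$E=-(k_0+1)u_{k_0+1}t^{k_0}-\sum_{k>k_0}[P(\bar u)]_kt^k .$$
Use Lemma 3 at the origin with
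$$\rho(r)=\frac{e^{-r/R}}{4C\tilde B(r)^{p-1}},\qquad M=2\tilde B(R),\qquad\gamma=C'RM^{p-1}.$$
By (16), the norm of $\bar u$ is at most $M$ even when $\rho$ is doubled. Hence $\|E\|\le C''NM^p2^{-N}$. Also by (16), $\gamma R=o(N)$ and $\log M=o(N)$ as $j\to\infty$.

Lemma 3 therefore gives exact solutions $U_j$ with $\|U_j-\bar u\|\to0$. They satisfy $U_j(x,0)=f(x)+o(1)$, and $|U_j|\le2\tilde B(|x|)+1$ for $|t|<\rho(|x|)$. So they have the properties (a)–(d), which contradicts the Proposition. ∎

## 4. Examples

**Example 1.** Consider Fisher's equation $u_t=u_{xx}+6u(1-u)$. For $f=(1+e^x)^{-2}$ the series was summed in [7] to the travelling wave $(1+e^{x-5t})^{-2}$ of Ablowitz and Zeppetella [1]. The poles of this datum are double, as Theorem 3 requires. For the same equation our theorems give the following.

| Initial condition | Behaviour at every regular point |
|---|---|
| $(1+e^x)^{-m}$, integer $m\ge1$, $m\ne2$ | diverges |
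| $1/(1+x^2)$, $\tanh x$ | diverges |
| $e^{-x^2}$, $\cos x$, $e^x$ | exact Gevrey order $1$ |
| polynomial of degree $n$ | exact Gevrey order $n/(n+2)$ |

The data in the last two rows all give convergent series for the linear heat equation.

**Example 2.** The exponent in Theorem 3 occurs for every $p$. The equation $u_t=u_{xx}+u^p$ has the stationary solution $cx^{-2/(p-1)}$ with $c^{p-1}=-2(p+1)/(p-1)^2$.

The condition is not sufficient for convergence. For $P=u^2$ and $f=x^{-2}$, all terms in (2) are positive when $x>0$, so $u_k\ge(2k+1)!\,x^{-2k-2}/k!$. We do not classify the convergent cases among data whose singularities all have the critical order.

**Example 3.** The restriction on $g$ in the second part of Theorem 2 is needed, since any polynomial $f$ is a stationary solution when $g=-f''-P(f)$. The results also do not extend to all nonlinearities containing $u_x$: Burgers' equation $u_t=u_{xx}+2uu_x$ has the solution $x/(1-2t)$, whose initial condition is entire.
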